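\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Intensity estimation of Poisson processes from randomly warped trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the estimation of a function on the $d$-dimensional torus from $n$ independent Poisson processes, each having as intensity this function composed with an unobserved random diffeomorphism. The diffeomorphisms are non-rigid. Their law is a known analogue of the Laplace distribution, and averaging over them is an inverse problem with degree of ill-posedness $\nu$. We determine the minimax quadratic risk over Sobolev balls, up to constants, for every smoothness $s>d/2$ and every $\nu>0$. The deconvolution rate $n^{-2s/(2s+2\nu+d)}$ is optimal if and only if $\nu\le 2s+d$. Beyond this threshold the optimal rate is the faster $n^{-s(\nu-d)/(\nu(s+\nu-d))}$. Both rates are attained adaptively, without logarithmic loss, by an estimator that uses pairs of points from the same trajectory to merge wave packets. The same results hold for deformed curves and images in Gaussian white noise.
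\end{abstract}

\section{Introduction}

Counts recorded on different individuals often follow a common pattern, which each individual runs through on its own clock. Bigot, Gadat, Klein and Marteau \cite{BGKM} modelled these clocks by random shifts and related the estimation of the pattern to deconvolution. Real clocks also speed up and slow down during a recording, and images are deformed locally. The shift model was proposed in \cite{BG} as a benchmark for this more general problem, which goes back to Grenander \cite{Gre}: how well can a template be recovered from many noisy copies deformed by random diffeomorphisms? We answer this question for a class of non-rigid deformations in any dimension.

To be precise, let $\T=\R^d/\Z^d$ and let $\varphi^1,\dots,\varphi^n$ be unobserved i.i.d.\ diffeomorphisms of $\T$. Their law is known: it is that of a Brownian flow run for an independent Gamma time with shape parameter $\nu/2$ (Section \ref{sec:model}). Given the $\varphi^i$, we observe independent Poisson processes
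\begin{equation}\label{eq:poisson}
N^1,\dots,N^n\quad\text{on $\T$, with intensities } \lambda\circ\varphi^1,\dots,\lambda\circ\varphi^n .
\end{equation}
We treat in parallel the deformable template model
\begin{equation}\label{eq:gauss}
dY^i(x)=\lambda(\varphi^i(x))\,dx+dW^i(x),\qquad i=1,\dots,n,
\end{equation}
where the $W^i$ are independent white noises. In both models the information carried by one individual stays bounded as $n\to\infty$.

Write $e_k(x)=e^{2\pi\ii k\cdot x}$, and let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the $L^2$ inner product and norm. For $s>d/2$ and $A>0$, we consider the Sobolev ball and the minimax risk
$$
H_s(A)=\Big\{\lambda\ge0:\sum_{k\in\Z^d}(1+|k|^{2s})|\la\lambda,e_k\ra|^2\le A\Big\},\qquad
\mathcal R_n=\inf_{\hat\lambda}\sup_{\lambda\in H_s(A)}\E\|\hat\lambda-\lambda\|^2 .
$$

The closest earlier results concern rigid deformations. For $d=1$ and shifts whose density has Fourier coefficients of order $|k|^{-\nu}$, the rate $n^{-2s/(2s+2\nu+1)}$ is obtained in \cite{BG} for white noise and in \cite{BGKM} for Poisson processes, with matching lower bounds when $s>2\nu+1$. Translations on compact Lie groups are studied in \cite{BCG}. These estimators invert the first moment of the data. In multi-reference alignment, second moments are known to be useful when the shifts or rotations are not uniform \cite{Abbe,Bendory}; see \cite{AG} for a functional setting. Random dilations are treated by unbiasing moments in \cite{HL,YLH}, and \cite{HL} names general diffeomorphisms as a direction for future work. Point processes with nonlinear time warps are considered in \cite{PZ,SWS}, where consistency is obtained by letting the number of points per trajectory grow. Stochastic flows are used as models of deformation in computational anatomy \cite{AHS}. We know of no published minimax rate in \eqref{eq:poisson} or \eqref{eq:gauss} for non-rigid deformations.

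Our main result, which combines Theorems \ref{theo:upper} and \ref{theo:lower}, is that
\begin{equation}\label{eq:rate}
\mathcal R_n\asymp r_n:=
\begin{cases}
n^{-\frac{2s}{2s+2\nu+d}}&\text{if }\nu\le 2s+d,\\[4pt]
n^{-\frac{s(\nu-d)}{\nu(s+\nu-d)}}&\text{if }\nu>2s+d.
\end{cases}
\end{equation}
Equivalently, $r_n=n^{-2s/(2s+2\nu+bd)}$, where $b=1$ in the first case and $b=2s/(\nu-d)<1$ in the second. Thus the link with deconvolution extends to non-rigid deformations exactly up to $\nu=2s+d$. Beyond this point, pair correlations reduce the $L^d$ unknown coefficients at frequency $L$ to $L^{bd}$ unknowns, and only these have to be deconvolved. Correlations of higher order do not improve the rate further. Proving this is the main difficulty of the lower bound.

Section \ref{sec:linear} defines the deformations and studies a linear estimator. Section \ref{sec:adapt} constructs the adaptive estimator. Section \ref{sec:lower} proves the lower bound. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $s$, $A$, the law of the deformations and the number of derivatives involved. They never depend on $n$, $\lambda$ or the resolution parameters.

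\section{Linear estimation}\label{sec:linear}

\subsection{Inverse problem formulation}\label{sec:model}

Let $(V_\ell)$ be a finite or countable family of smooth vector fields on $\T$, and let $(B^\ell)$ be independent Brownian motions. Consider the Stratonovich equation
$$
d\varphi_t(x)=\sqrt2\sum_\ell V_\ell(\varphi_t(x))\circ dB_t^\ell,\qquad \varphi_0(x)=x .
$$
The $\varphi^i$ are copies of $\varphi=\varphi_\zeta$, where $\zeta$ is independent of the flow and has density proportional to $t^{\nu/2-1}e^{-\kappa t}$ on $(0,\infty)$. Put
$$
m_0=2+\lceil 4\nu/d\rceil,\qquad v_0=\sum_\ell\|\mathrm{div}\,V_\ell\|_\infty^2 .
$$

\begin{ass}\label{ass:smooth}
For every $r$, $\sum_\ell\|V_\ell\|_{C^r}^2<\infty$. Moreover $\kappa>m_0^2v_0$.
\end{ass}

\begin{ass}\label{ass:nonrigid}
Each field $\cos(2\pi k\cdot x)\partial_i$ and $\sin(2\pi k\cdot x)\partial_i$, with $|k|_\infty<m_0$ and $i\le d$, equals $\sum_\ell c_\ell V_\ell$ for some square summable real sequence $(c_\ell)$.
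\end{ass}

The condition on $\kappa$ limits the compression produced by the deformations, and does not involve $s$ or $n$. Assumption \ref{ass:nonrigid} excludes rigid shifts and is used only for the lower bound.

For example, take all the fields $c_k\cos(2\pi k\cdot x)\partial_i$ and $c_k\sin(2\pi k\cdot x)\partial_i$, with $c_k>0$ rapidly decreasing. Each point then performs a Brownian motion. Hence $\lambda(\varphi(x))=\lambda(x-\tau(x))$, where every $\tau(x)$ has the same density $g$, with Fourier coefficients $(1+c|k|^2)^{-\nu/2}$. For $d=1$ and $\nu=2$ this is the Laplace density. The mean intensity is $\lambda\star g$, as in \cite{BGKM}, but the shift now varies along the trajectory.

For a vector field $V$ on $\T$, define the field $V^{(m)}=\sum_{j\le m}V(x_j)\cdot\nabla_{x_j}$ on $\T^m$. Let
$$
P_tF(x_1,\dots,x_m)=\E F(\varphi_t(x_1),\dots,\varphi_t(x_m)).
$$
We use the following facts from \cite[Chapter 4]{Kunita}. The maps $\varphi_t$ are smooth diffeomorphisms. The space derivatives of $\varphi_t^{\pm1}$ have moments of all orders, locally uniformly in $t$. The generator of $P_t$ is $\cL_m=\sum_\ell(V_\ell^{(m)})^2$. In particular, $P_t$ and its adjoint $P_t^*$ map smooth functions to smooth solutions of $\partial_tu=\cL_mu$ and $\partial_tu=\cL_m^*u$ respectively.

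Since $V^*=-V-\mathrm{div}\,V$, every smooth $F$ satisfies
\begin{equation}\label{eq:garding}
\mathrm{Re}\la\cL_mF,F\ra\le-\tfrac12\sum_\ell\|V_\ell^{(m)}F\|^2+\tfrac12m^2v_0\|F\|^2 .
\end{equation}
So $P_t$ is a strongly continuous semigroup on $L^2(\T^m)$ with $\|P_t\|\le e^{m^2v_0t/2}$. For $m\le m_0$, the operator
$$
K_m=\E P_\zeta=(1-\cL_m/\kappa)^{-\nu/2}
$$
is therefore bounded, and $\E(\lambda\circ\varphi)^{\otimes m}=K_m\lambda^{\otimes m}$. The next lemma inverts this relation for $m=1,2$.

\begin{lemma}\label{lem:unbiased}
Let $m\in\{1,2\}$, $B\ge1$, and let $r>\nu/2$ be an integer. Let $\Psi\in C^\infty(\T^m)$ satisfy $\|\Psi\|\le1$ and $\|(\kappa-\cL_m^*)^r\Psi\|\lesssim B^{2r}$. In either model there is a statistic $S(\Psi)$, computed from one observation, such that for all $\lambda\in H_s(A)$
$$
\E S(\Psi)=\la\lambda^{\otimes m},\Psi\ra,\qquad \E|S(\Psi)|^2\lesssim B^{2\nu}.
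$$
The hypothesis holds in particular if $\|\Psi\|\le 1$ and $\|\partial^\beta\Psi\|\lesssim B^{|\beta|}$ for all $\beta$.
\end{lemma}

\begin{proof}
Let $T=1-\cL_m^*/\kappa$ and $\Phi=T^{\nu/2}\Psi$, so that $K_m^*\Phi=\Psi$. As $-T$ generates an exponentially stable semigroup, the moment inequality \cite[Section II.5]{EN} gives
$$
\|\Phi\|\lesssim\|\Psi\|^{1-\nu/(2r)}\|T^r\Psi\|^{\nu/(2r)}\lesssim B^\nu .
$$
In model \eqref{eq:poisson}, let $S(\Psi)$ be the sum of $\bar\Phi$ over the ordered $m$-tuples of distinct points. In model \eqref{eq:gauss}, let it be the $m$-fold Wiener--It\^o integral of $\bar\Phi$ computed from $Y$. Given $\varphi$, the mean is $\la(\lambda\circ\varphi)^{\otimes m},\Phi\ra$. The second moment is $O(\|\Phi\|^2)$, by the Mecke formula \cite{LP} or the It\^o isometry, because $\|\lambda\|_\infty\lesssim1$ when $s>d/2$.
\end{proof}

\subsection{A spectral cut-off estimator}

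Let $\hat\theta_k$ be the sample mean of $S(e_k)$ and let $\hat\lambda_L^{\rm lin}=\sum_{|k|_\infty\le L}\hat\theta_ke_k$. In the example above, this is the estimator of \cite{BG,BGKM}. Each $\hat\theta_k$ is unbiased with variance $O(L^{2\nu}/n)$, which gives the following bound.

\begin{proposition}\label{prop:linear}
Under Assumption \ref{ass:smooth}, uniformly over $H_s(A)$,
$$
\E\|\hat\lambda_L^{\rm lin}-\lambda\|^2\lesssim L^{-2s}+L^{2\nu+d}/n .
$$
\end{proposition}

The best choice of $L$ gives the deconvolution rate. The next section reduces the variance term when $\nu$ is large.

\section{Adaptive estimation in Sobolev spaces}\label{sec:adapt}

\subsection{Wave packets}

Let $L=4^J$ and $w=2^{-J}$, with $J\ge1$. Fix a smooth real $\chi$ supported in $(-1,1)^d$ such that $\sum_{p\in\Z^d}\chi(\cdot-p)^2=1$. The functions
$$
u_{p,q}(x)=(2w)^{-d/2}\chi(x/w-p)\,e^{\ii\pi q\cdot x/w},\qquad p\in(\Z/2^J\Z)^d,\ q\in\Z^d,
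$$
form a Parseval frame of $L^2(\T)$ \cite{DGM}. The scaling $w=L^{-1/2}$ is that of \cite{CF}. We write $c_{p,q}=\la\lambda,u_{p,q}\ra$ and keep the set $I$ of indices with $q\in[-2^J,2^J)^d$.

For $0\le j\le J$, cut the range of $p$ and the range of $q$ into $2^{jd}$ equal cubes each. The $4^{jd}$ products are the \emph{cells of level $j$}. The cells of level $J+1$ are the single indices. Each cell of level $j\le J$ is the union of at most $4^d$ cells of level $j+1$, its children. For $v\in\mathbb C^I$ put $u_v=\sum v_{p,q}u_{p,q}$. Then $\|u_v\|\le|v|$ and $\la\lambda,u_v\ra=\la c,v\ra$.

\subsection{Estimation by successive merging}

Suppose that $\nu>2d$ and $n^{1/(3\nu)}<L\le n^{1/(2\nu)}$. Let $2^{-j_0}$ be the smallest power of two not less than $Ln^{-1/(2\nu)}$, so that $0\le j_0\le J$. Reserve disjoint subsamples: one of size $n_j=\lfloor n/(4(j-j_0+1)^2)\rfloor$ for each level $j_0\le j\le J$, and a final one of size $\lfloor n/2\rfloor$.

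We attach to each cell $Q$ a unit vector $v_Q$ supported in $Q$, starting with the coordinate vectors at level $J+1$. For $j=J,\dots,j_0$, and for each cell $Q$ of level $j$ with children $Q_i$, proceed as follows.
\begin{enumerate}
\item Average the matrix $\big(S(u_{v_{Q_i}}\otimes\bar u_{v_{Q_{i'}}})\big)_{i,i'}$ over subsample $j$, and let $\hat G_Q$ be its Hermitian part.
\item Let $x$ be a unit eigenvector for the largest eigenvalue of $\hat G_Q$, and set $v_Q=\sum_ix_iv_{Q_i}$.
\end{enumerate}
For each cell $Q$ of level $j_0$, let $\hat z_Q$ be the mean of $S(u_{v_Q})$ over the final subsample. The estimator is
$$
\hat\lambda_L^{\rm pair}=\mathrm{Re}\sum_{Q\text{ of level }j_0}\hat z_Q\,u_{v_Q}.
$$

We select $L$ by pairwise comparisons, in the spirit of \cite{GL}. For each power $L\ge4$ of $4$ with $L\le n^{1/(2\nu)}$, compute on the first half of the sample $\hat\lambda^{\rm pair}_L$ if $\nu>2d$ and $L>n^{1/(3\nu)}$, and $\hat\lambda_L^{\rm lin}$ otherwise. The subsample sizes are halved accordingly. Let $f_L$ be the projection of this estimator on the frequencies $|k|_\infty\le L$.

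For $L<L'$ let $\psi_{LL'}=\psi_{L'L}=(f_{L'}-f_L)/\|f_{L'}-f_L\|$, with $0/0=0$. Split the second half of the sample into $\lceil(\log n)^{3/2}\rceil$ groups of equal size. Let $z_{LL'}$ be the median of the group means of $S(\psi_{LL'})$. With $\tau_L=L^\nu n^{-1/2}\log n$, let $\hat L$ minimize
$$
\mathrm{Crit}(L)=\tau_L+\max_{L'\ne L}\big(|z_{LL'}-\la f_L,\psi_{LL'}\ra|-\tau_{L\vee L'}\big)_+ ,
$$
and put $\hat\lambda_n=f_{\hat L}$. This estimator depends on neither $s$ nor $A$.

\begin{theo}\label{theo:upper}
Suppose that Assumption \ref{ass:smooth} holds. In both models \eqref{eq:poisson} and \eqref{eq:gauss}, for every $s>d/2$ and $A>0$,
$$
\sup_{\lambda\in H_s(A)}\E\|\hat\lambda_n-\lambda\|^2=O(r_n)\qquad\text{as }n\to\infty,
$$
where $r_n$ is defined in \eqref{eq:rate}.
\end{theo}

\subsection{Proof of the upper bound}

The proof uses Proposition \ref{prop:pair} below, which bounds the risk of $\hat\lambda_L^{\rm pair}$.

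\subsubsection{Proof of Theorem \ref{theo:upper}}

Let $L_*$ be the largest power of $4$ not exceeding $n^{1/(2s+2\nu+bd)}$. If $\nu\le2s+d$, then $L_*\le n^{1/(3\nu)}$ and Proposition \ref{prop:linear} applies. If $\nu>2s+d$, then $\nu>2d$ and $n^{1/(3\nu)}<L_*\le n^{1/(2\nu)}$ for large $n$, so Proposition \ref{prop:pair} applies. The projection adds $O(L_*^{-2s})$ to the risk. In both cases $\E\|f_{L_*}-\lambda\|^2\lesssim r_n$. Also $\tau_{L_*}^2=o(r_n)$, since $b>0$.

Condition on the first half of the sample. By Lemma \ref{lem:unbiased} and Chebyshev's inequality, each group mean is within $\tau_{L\vee L'}$ of $\la\lambda,\psi_{LL'}\ra$ with probability at least $3/4$, for large $n$. By Hoeffding's inequality, all the medians have this property outside an event whose probability is smaller than any power of $n$. That event contributes $o(r_n)$ to the risk, because $\sum_L\E\|f_L-\lambda\|^2$ grows at most polynomially.

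Outside that event, $\mathrm{Crit}(L)\le\tau_L+\|f_L-\lambda\|$ for every $L$. If $\hat L\neq L_*$, the triangle inequality through $z_{\hat LL_*}$ gives
$$
\|f_{\hat L}-f_{L_*}\|=|\la f_{\hat L}-f_{L_*},\psi_{\hat LL_*}\ra|\le2\,\mathrm{Crit}(\hat L)+2\,\mathrm{Crit}(L_*)\le4\,\mathrm{Crit}(L_*).
$$
Hence $\|\hat\lambda_n-\lambda\|\le5(\tau_{L_*}+\|f_{L_*}-\lambda\|)$, and the theorem follows. \qed

\subsubsection{Technical results}

Two packets that are close in both position and frequency receive almost the same phase from a small deformation. Their product is therefore easier to deconvolve than either factor.

\begin{lemma}\label{lem:cell}
Let $v,v'$ be unit vectors supported in one cell of level $j\le J$, and let $B=L2^{-j}$. Then
$$
\E|S(u_v)|^2\lesssim L^{2\nu},\qquad \E|S(u_v\otimes\bar u_{v'})|^2\lesssim B^{2\nu}.
$$
\end{lemma}

\begin{proof}
Let $\xi=\pi q/w$ for some index $(p,q)$ of the cell, and write $u_v=e^{\ii\xi\cdot x}f$ and $u_{v'}=e^{\ii\xi\cdot x}f'$. The functions $f,f'$ are supported in a common set of diameter $O(2^{-j})$. Each is a sum, with bounded overlap, of windows of width $w\ge1/B$ multiplied by trigonometric polynomials of frequency $O(B)$. Hence $\|\partial^\beta f\|+\|\partial^\beta f'\|\lesssim B^{|\beta|}$. Since $|\xi|\lesssim L$, the first claim follows from Lemma \ref{lem:unbiased}.

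Conjugating $(V_\ell^{(2)})^*$ by $e^{\ii\xi\cdot(x-y)}$ adds the multiplier $-\ii\xi\cdot(V_\ell(x)-V_\ell(y))$. On the support of $f\otimes\bar f'$ this multiplier is $O(L2^{-j})=O(B)$, and its derivatives are $O(L)=O(B^2)$. The constants are square summable in $\ell$. Leibniz's rule gives $\|(\kappa-\cL_2^*)^r(u_v\otimes\bar u_{v'})\|\lesssim B^{2r}$, and Lemma \ref{lem:unbiased} applies again.
\end{proof}

\begin{proposition}\label{prop:pair}
If $\nu>2d$ and $n^{1/(3\nu)}<L\le n^{1/(2\nu)}$, then uniformly over $H_s(A)$
$$
\E\|\hat\lambda_L^{\rm pair}-\lambda\|^2\lesssim L^{-2s}+L^{2\nu-2d}\,n^{d/\nu-1}.
$$
\end{proposition}

\begin{proof}
The frequencies $|k|_\infty>L/4$ of $\lambda$ carry energy $O(L^{-2s})$. If $|k|_\infty\le L/4$ and $(p,q)\notin I$, then $|\la e_k,u_{p,q}\ra|\lesssim|q|^{-N}$ for every $N$. Therefore $\sum_{(p,q)\notin I}|c_{p,q}|^2\lesssim L^{-2s}$. Frame synthesis is a contraction and the $v_Q$ of a given level are orthonormal, so
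\begin{equation}\label{eq:decomp}
\|\hat\lambda_L^{\rm pair}-\lambda\|^2\le CL^{-2s}+\Big(\sum_I|c_{p,q}|^2-\sum_Q|\la c,v_Q\ra|^2\Big)+\sum_Q|\hat z_Q-\la c,v_Q\ra|^2 ,
\end{equation}
where $Q$ runs over level $j_0$.

Consider one merging step at level $j$, and let $z=(\la c,v_{Q_i}\ra)_i$. Given the previous steps, $\hat G_Q$ is an unbiased estimator of $zz^*$. The choice of $x$ gives
$$
|\la c,v_Q\ra|^2=x^*zz^*x\ge|z|^2-2\|\hat G_Q-zz^*\|_{\rm op}.
$$
By Lemma \ref{lem:cell}, the expected loss of energy in this step is $O((L2^{-j})^\nu n_j^{-1/2})$. The middle term of \eqref{eq:decomp} is the sum of all these losses. As $\nu>2d$, its expectation is at most
$$
C\sum_{j\ge j_0}4^{jd}(L2^{-j})^\nu\frac{j-j_0+1}{\sqrt n}\lesssim4^{j_0d}\frac{(L2^{-j_0})^\nu}{\sqrt n}.
$$
The last term has expectation $O(4^{j_0d}L^{2\nu}/n)$. Since $2^{-j_0}\asymp Ln^{-1/(2\nu)}$, both bounds are of order $L^{2\nu-2d}n^{d/\nu-1}$.
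\end{proof}

\section{Lower bound on the minimax risk}\label{sec:lower}

\subsection{Main result}

\begin{theo}\label{theo:lower}
Suppose that Assumptions \ref{ass:smooth} and \ref{ass:nonrigid} hold, and let $s>d/2$ and $A>0$. In both models \eqref{eq:poisson} and \eqref{eq:gauss} there is $c>0$ such that $\mathcal R_n\ge c\,r_n$ for all large $n$.
\end{theo}

We construct a cube of test functions at frequency $L$, of dimension about $L^{bd}$, on which the higher moments reveal little more than the first one. The construction differs on the two sides of the threshold $\nu=2s+d$.

\subsection{Some properties of the mean operators}

Fix $m\le m_0$. Let $\cX$ be the finite family of the fields $V^{(m)}$, where $V$ is one of the trigonometric fields of Assumption \ref{ass:nonrigid} with $|k|_\infty<m$. On $C^\infty(\T^m)$ define
$$
\|H\|_j^2=\sum_{0\le l\le j}\ \sum_{X_1,\dots,X_l\in\cX}\|X_1\cdots X_lH\|^2 .
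$$

\begin{lemma}\label{lem:module}
For every smooth vector field $V$ on $\T$, one has $V^{(m)}=\sum_{X\in\cX}c_XX$ with $c_X\in C^\infty(\T^m)$. For each $r$ there is $r'$ such that $\|c_X\|_{C^r}\lesssim\|V\|_{C^{r'}}$.
\end{lemma}

\begin{proof}
For $k\in\Z$, consider the Newton interpolation polynomial of $z^k$ at nodes $z_1,\dots,z_m$ on the unit circle. It has degree less than $m$. The divided differences of $z^k$ are complete symmetric polynomials in the $z_j$ or in the $z_j^{-1}$, up to a sign and a monomial factor. So the coefficients are smooth in the nodes, with $C^r$ norms polynomial in $|k|$. Multiplying over the $d$ coordinates, we get for $k\in\Z^d$
$$
e_k(x_j)=\sum_{l\in\{0,\dots,m-1\}^d}c_{k,l}(x_1,\dots,x_m)\,e_l(x_j),\qquad j=1,\dots,m,
$$
with $\|c_{k,l}\|_{C^r}$ polynomial in $|k|$. Sum against the Fourier coefficients of $V$ and take real parts.
\end{proof}

From now on $r>\max(\nu,2d)$ is a large fixed integer. For $R\ge1$ set
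$$
[F]_R=\sup\big\{|\la F,H\ra|:\ H\in C^\infty(\T^m),\ \|H\|_j\le R^j\text{ for }0\le j\le r\big\}.
$$
Note that $[F]_R\le\|F\|$. All sums over $R$ run over $1,2,4,\dots$

\begin{lemma}\label{lem:smoothing}
For $m\le m_0$ and $F\in L^2(\T^m)$, one has $\|K_mF\|\lesssim\sum_RR^{-\nu}[F]_R$.
\end{lemma}

\begin{proof}
We use a commutator argument of the kind introduced by Nelson \cite{Nelson}. Let $u=P_t^*G$ with $G$ smooth, and let $X_I$ be a product of at most $j$ fields of $\cX$. One has $[V^{(m)},V'^{(m)}]=[V,V']^{(m)}$. By Lemma \ref{lem:module} and Assumption \ref{ass:smooth}, $[X_I,\cL_m^*]$ is therefore a combination, with bounded coefficients, of products of at most $j+1$ fields of $\cX$.

Assumption \ref{ass:nonrigid} gives $\sum_{X\in\cX}\|XH\|^2\lesssim\sum_\ell\|V_\ell^{(m)}H\|^2$ for smooth $H$. Applying \eqref{eq:garding} to each $X_Iu$ and summing, we obtain for $j\le r$
$$
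\frac d{dt}\|u\|_j^2\le-2c\|u\|_{j+1}^2+C\|u\|_{j+1}\|u\|_j\le-c\|u\|_{j+1}^2+C'\|u\|_j^2 .
$$
The derivative of $\sum_{j\le r}(ct/r)^j\|u\|_j^2$ is thus at most $C'$ times this sum. Hence $\|P_t^*G\|_j\lesssim t^{-j/2}\|G\|$ for $t\le1$.

By duality, $\|P_tF\|\lesssim[F]_R$ for $R^{-2}/4<t\le R^{-2}$. The time $\zeta$ lies in this interval with probability $O(R^{-\nu})$. For $t>1$, use $\|P_tF\|\le e^{m^2v_0t/2}\|P_1F\|$ and $\kappa>m^2v_0$.
\end{proof}

The family $\cX$ contains the translations $\partial_i^{(m)}$. For $F=e_{k_1}\otimes\dots\otimes e_{k_m}$ this gives $[F]_R\lesssim\min(1,R/|\sum_jk_j|)^r$, and so
\begin{equation}\label{eq:modes}
\|K_m(e_{k_1}\otimes\dots\otimes e_{k_m})\|\lesssim(1+|k_1+\dots+k_m|)^{-\nu}.
\end{equation}

\subsection{Reduction to a cube of test functions}

Let $L$ be a large integer and let $u_1,\dots,u_M$ be smooth complex functions of norm one. Let $\varepsilon$ be uniform on $\{-1,1\}^M$, and define
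$$
\lambda_\varepsilon=\lambda_0(1+h),\qquad h=\alpha\sum_{k\le M}\varepsilon_k(u_k+\bar u_k),\qquad\alpha=c_1L^{-s}M^{-1/2},
$$
where $\lambda_0=\sqrt A/2$ and $c_1\le1$ is a small constant. Let $Z$ be a function of $\varepsilon$ with $Z(-\varepsilon)=Z(\varepsilon)$, and let $\mathrm{Ent}(Z)$ be its Shannon entropy. For $m\ge1$ put
$$
\mu_m=\E_\varphi(h\circ\varphi)^{\otimes m},\qquad\cV_m=\E\|\mu_m-\E[\mu_m|Z]\|^2 .
$$

\begin{proposition}\label{prop:cube}
For large $L$ one can choose $M\asymp L^{bd}$, the $u_k$ and $Z$ so that:
\begin{enumerate}
\item[(a)] the Gram matrix of $(u_k,\bar u_k)_{k\le M}$ is within $1/2$ of the identity in operator norm, and $\|h\|_{H^{s'}}\lesssim c_1L^{s'-s}$ for $0\le s'\le s$ and all $\varepsilon$;
\item[(b)] $\sup_x\sum_k|u_k(x)|^2\lesssim ML^{d/2}$;
\item[(c)] $\mathrm{Ent}(Z)\le M/20$, and $\cV_m\lesssim L^{-2s-2\nu}$ for $1\le m\le m_0$.
\end{enumerate}
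\end{proposition}

This is proved in Sections \ref{sec:dense} and \ref{sec:sparse}. The next lemma explains the role of (c). It combines the moment expansion of divergences used in \cite{BNR} with the entropy bound on mutual information of \cite{YB}.

\begin{lemma}\label{lem:info}
If $\|h\|_\infty\le1/2$ for all $\varepsilon$, the mutual information between $\varepsilon$ and the sample satisfies
$$
\mathcal I\le\mathrm{Ent}(Z)+n\sum_{m\ge1}\frac{C^m}{m!}\cV_m .
$$
\end{lemma}

\begin{proof}
Let $p_\varepsilon$ be the density of one observation with respect to its law under the constant $\lambda_0$, and let $\bar p=\E[p_\varepsilon|Z]$. The chain rule and the bound of the Kullback divergence by the $\chi^2$ divergence give
$$
\mathcal I\le\mathrm{Ent}(Z)+n\,\E_\varepsilon\E_{\lambda_0}\big[(p_\varepsilon-\bar p)^2/\bar p\big].
$$

In the Poisson model, $p_\varepsilon=\E_\varphi\Lambda_{h\circ\varphi}$ with $\Lambda_f=e^{-\lambda_0\int f}\prod_{x\in N}(1+f(x))$. Thus $\bar p\ge e^{-\lambda_0/2}2^{-\#N}$, and the inner expectation is at most $C\,\E_{2\lambda_0}(p_\varepsilon-\bar p)^2$. Let $I_j$ be the multiple Wiener--It\^o integrals for the intensity $2\lambda_0$. They satisfy $\E I_j(G)^2=j!(2\lambda_0)^j\|G\|^2$ for symmetric $G$, and
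$$
\Lambda_f=e^{\lambda_0\int f}\sum_{j\ge0}I_j(f^{\otimes j})/j!
$$
by the exponential formula \cite[Chapters 12 and 18]{LP}. Hence $\Lambda_f=\sum_mT_m(f^{\otimes m})$, where
$$
T_mG=\sum_{i+j=m}\frac{\lambda_0^i}{i!\,j!}\,I_j\Big(\int_{\T^i}G(\cdot,y)\,dy\Big),\qquad\|T_m\|\le\frac{C^m}{\sqrt{m!}} .
$$
Therefore $p_\varepsilon-\bar p=\sum_{m\ge1}T_m(\mu_m-\E[\mu_m|Z])$. The Cauchy--Schwarz inequality with weights $2^{-m}$ gives the claim.

In the Gaussian model,
$$
\Lambda_f=\exp\Big(\lambda_0\int f\,dW-\tfrac12\lambda_0^2\|f\|^2\Big)=\sum_m\lambda_0^mI_m(f^{\otimes m})/m!.
$$
As $Z$ is even, $\E[h\circ\varphi|Z]=0$, so Jensen's inequality gives $\bar p\ge e^{-\lambda_0^2/8}$. The It\^o isometry concludes the proof.
\end{proof}

To estimate $\cV_m$, write $u_k^+=u_k$ and $u_k^-=\bar u_k$. A \emph{word} of length $m$ is a product $F=u_{k_1}^{\sigma_1}\otimes\dots\otimes u_{k_m}^{\sigma_m}$. It is \emph{odd} if some index occurs an odd number of times, and \emph{balanced} if $\sum_j\sigma_j=0$. Let $p(F)$ be its number of distinct indices.

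Expand $\mu_m=K_mh^{\otimes m}$ in the orthonormal system $\prod_{k\in S}\varepsilon_k$. The coefficient indexed by $S$ is a sum over $O(M^{(m-|S|)/2})$ words, each with $p(F)\le(m+|S|)/2$. Since $\cV_m$ is at most the variance of $\mu_m$, the Cauchy--Schwarz inequality yields, for $m\le m_0$,
\begin{equation}\label{eq:words}
\cV_m\lesssim L^{-2sm}Q_m,\qquad Q_m:=\sum_{F\text{ odd}}M^{-p(F)}\|K_mF\|^2 .
\end{equation}
The weights $M^{-p(F)}$ have bounded sum. The bound on $\cV_m$ in (c) thus follows from
\begin{equation}\label{eq:goal}
Q_m\lesssim L^{2s(m-1)-2\nu}.
\end{equation}
All frequencies below lie in $L\Omega$, where $\Omega=[1,1+1/(2m_0)]^d$. The signed sum of the frequencies of an unbalanced word of length $m\le m_0$ then has norm at least $L/2$.

\subsection{The case $\nu\le2s+d$}\label{sec:dense}

Take $u_k=e_k$ for $k\in\mathcal K=\Z^d\cap L\Omega$. Then $M\asymp L^d$, and (a) and (b) are immediate.

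By \eqref{eq:modes}, unbalanced words contribute $O(L^{-2\nu})$ to $Q_m$. This proves \eqref{eq:goal} for odd $m$. For $m\ge4$, sum first over an index of odd multiplicity. Then \eqref{eq:modes} gives $Q_m\lesssim L^{-\min(2\nu,d)}\log L$. This implies \eqref{eq:goal}, since $6s+d-2\nu\ge2s-d>0$.

It remains to treat the balanced part of $\mu_2$. We show that it essentially depends on few parameters, which we reveal through $Z$. This comparison of entropies is reminiscent of Mandache's method \cite{Man}.

\begin{lemma}\label{lem:singular}
The singular values of the restriction of $K_2$ to $\mathcal S=\mathrm{span}\{e_k\otimes\bar e_l:k,l\in\mathcal K\}$ satisfy $s_j\lesssim j^{-\nu/(2d)}$, uniformly in $L$.
\end{lemma}

\begin{proof}
Let $\|H\|_j\le R^j$ for $j\le r$, and write $H(y+z,y)=\sum c(p,k)e_p(y)e_k(z)$. Put $\theta_i=e^{2\pi\ii z_i}-1$. In the coordinates $(y,z)$,
$$
\partial_{y_i}=\partial_i^{(2)},\qquad\theta_i\partial_{z_i}=e^{-2\pi\ii y_i}\big(e^{2\pi\ii x_i}\partial_i\big)^{(2)}-\partial_i^{(2)} .
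$$
Moreover $\partial_{z_i}^j\theta_i^j$ is a polynomial of degree $j$ in $\theta_i\partial_{z_i}$ with smooth coefficients. If $\nabla_i$ is the finite difference in $k_i$, it follows that
$$
\big\||p|^rc\big\|_{\ell^2}\lesssim R^r,\qquad\|k_i^j\nabla_i^jc\|_{\ell^2}\lesssim R^j\quad(j\le r).
$$
Let $\tilde c=\varpi(k/L)c$, where $\varpi$ is smooth, equals $1$ on $\Omega$ and is supported in $[1/2,3]^d$. The discrete Leibniz rule gives $\|\nabla_i^r\tilde c\|_{\ell^2}\lesssim(R/L)^r$.

Now expand $\tilde c(p,\cdot)$ in the characters $e^{2\pi\ii l\cdot k/(4L)}$ of $(\Z/4L\Z)^d$. For any integer $J\ge1$, keeping only $|p|_\infty,|l|_\infty\le J$ produces an error $O((R/J)^r)$. The retained terms span a fixed space of dimension at most $(2J+1)^{2d}$. If the coefficient array of $F\in\mathcal S$ is orthogonal to this space, then $[F]_R\lesssim\min(1,R/J)^r\|F\|$. Lemma \ref{lem:smoothing} gives $\|K_2F\|\lesssim J^{-\nu}\|F\|$, and the min-max principle concludes.
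\end{proof}

Let $h_+=\alpha\sum_k\varepsilon_ke_k$. The balanced part of $\mu_2$ is $2\,\mathrm{Re}\,K_2(h_+\otimes\bar h_+)$. Let $U_j$, $j\le M^2$, be the centred coordinates of $h_+\otimes\bar h_+$ in the basis of right singular vectors. Each has the form $\alpha^2\sum_{k\ne l}f_{kl}\varepsilon_k\varepsilon_l$ with $\sum|f_{kl}|^2\le1$, so $\E|U_j|^2\le2\alpha^4$.

Put $J=\lfloor c_2M\rfloor$. For $j\le J$, round the real and imaginary parts of $U_j$ to multiples of $\alpha^2(j/J)^{\nu/(2d)}$. Let $Z$ be the list of rounded values, which is even in $\varepsilon$. An integer-valued variable $T$ has entropy at most $C+\log(1+\E|T|)$. Hence, for $c_2$ small,
$$
\mathrm{Ent}(Z)\le C\sum_{j\le J}\big(1+\log(J/j)\big)\le C'J\le M/20 .
$$
Predict $U_j$ by its rounded value for $j\le J$, and by $0$ for $j>J$. The balanced part then contributes to $\cV_2$ at most
$$
C\alpha^4\Big(J^{1-\nu/d}+\sum_{J<j\le M^2}j^{-\nu/d}\Big)\lesssim
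\begin{cases}L^{-4s-2\nu}\log L&\text{if }\nu\le d,\\ L^{-4s-d-\nu}&\text{if }\nu>d.\end{cases}
$$
This is $O(L^{-2s-2\nu})$ because $\nu\le2s+d$. Proposition \ref{prop:cube} is proved in this case. \qed

\subsection{The case $\nu>2s+d$}\label{sec:sparse}

Here $Z$ is constant. We draw a sparse family of wave packets at random, and delete those that interact too strongly.

\subsubsection{Quantitative settings}

Put $D=L^b$ and $t_m=D^{-(m-1)/2}$. Since $b=2s/(\nu-d)$, condition \eqref{eq:goal} reads
\begin{equation}\label{eq:goal2}
Q_m\lesssim(Lt_m)^{-2\nu}t_m^{2d}.
\end{equation}
Let $\eta>0$ be small, and take $r\ge\nu/\eta$. Define
$$
w=\begin{cases}L^{-1/2}&\text{if }b\ge2/3,\\ D^{-1}L^{-\eta}&\text{if }b<2/3,\end{cases}\qquad\qquad \tilde w=\frac1{Lw}.
$$
For $\eta$ small enough, $\max(w,\tilde w)\le D^{-1/2}L^{-\eta}$ in both cases.

Let $M_0=\lfloor D^d\rfloor$. For $k\le M_0$, draw independently a centre $y_k$ and a frequency $\xi_k$. The $y_k$ have a fixed smooth density supported in $[-1/10,1/10]^d$, and the $\xi_k/L$ have a fixed smooth density supported in $\Omega$. Set
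$$
u_k(x)=w^{-d/2}\chi\big((x-y_k)/w\big)e^{\ii\xi_k\cdot x},
$$
where now $\chi$ is real, smooth, supported in the unit ball, and $\|\chi\|=1$. Polynomials are regarded as functions on $\T$ by means of a fixed cut-off equal to $1$ on $[-1/4,1/4]^d$.

The \emph{charge} of an index $k$ in a word is $\sum_{j:k_j=k}\sigma_j$. An index of the word is \emph{active} if its charge is nonzero, and \emph{passive} otherwise. An odd word has an active index, and a balanced odd word has at least two.

\subsubsection{Two estimates on words}

The first estimate averages over a single packet, as in a Wegner estimate \cite{Weg}.

\begin{lemma}\label{lem:average}
For every odd word $F$ and every $R\ge1$, one has $\E[F]_R^2\lesssim(R/L)^{2d}$.
\end{lemma}

\begin{proof}
For small $\gamma=(\gamma_0,\gamma_1)\in\R^{2d}$, consider the diffeomorphism $x\mapsto x+\gamma_0+\gamma_1x$. The product is coordinatewise, and the displacement is cut off as above. Let $U_\gamma$ be the unitary operator on $L^2(\T^m)$ that composes with this map in each variable and multiplies by the square root of the Jacobian. By Lemma \ref{lem:module}, $\|\partial_\gamma^\beta U_\gamma H\|\lesssim\|H\|_{|\beta|}$.

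Let $\varpi$ be smooth, real and supported near $0$, with $\int\varpi^2=1$. Let $\tilde F$ and $\tilde H$ be the Fourier transforms in $\gamma$ of $\varpi(\gamma)U_{\gamma/R}F$ and $\varpi(\gamma)U_{\gamma/R}H$. By Plancherel's formula, $\la F,H\ra=\int\la\tilde F(\omega),\tilde H(\omega)\ra\,d\omega$. For $H$ as in the definition of $[F]_R$, we have $\|\tilde H(\omega)\|\lesssim(1+|\omega|)^{-r}$, which is integrable. Therefore
$$
\E[F]_R^2\lesssim\sup_\omega\E\|\tilde F(\omega)\|^2\lesssim\iint_{(\mathrm{supp}\,\varpi)^2}\big|\E\la U_{\gamma/R}F,U_{\gamma'/R}F\ra\big|\,d\gamma\,d\gamma' .
$$
The maps are affine on the supports involved. So the inner product equals $\la U_{\gamma''}F,F\ra$ with $|\gamma''|\asymp|\gamma-\gamma'|/R$. It suffices to prove that
\begin{equation}\label{eq:decay}
|\E\la U_\gamma F,F\ra|\lesssim(1+L|\gamma|)^{-2d-1}.
\end{equation}

The variable $\la U_\gamma F,F\ra$ is a product of independent factors of modulus at most one, one for each index. Take an active index, with charge $e\ne0$ and parameters $(y,\xi)$. A change of variables shows that its factor is
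$$
e^{\ii e\,\xi\cdot(\gamma_0+\gamma_1y)}\ \Gamma\big((\gamma_0+\gamma_1y)/w,\ w\gamma_1\xi\big),
$$
where $\Gamma$ is a Schwartz function, uniformly in small $\gamma_1$. The derivatives of the second factor in $\xi/L$ are bounded, since the coordinates of $\xi/L$ are of order one. Each derivative in $y$ costs $O(|\gamma_1|/w)$.

If $|\gamma_0|\ge|\gamma_1|$, then $|\gamma_0+\gamma_1y|\gtrsim|\gamma|$, and integration by parts in $\xi/L$ gives \eqref{eq:decay}. Otherwise, integrate by parts in $y$. Each step gains a factor $O(1/(L|\gamma_1|)+\tilde w)$. As $\tilde w\le L^{-\eta}$, sufficiently many steps give \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $F$ be a word. The bound
\begin{equation}\label{eq:osc}
[F]_R\lesssim\Big(\frac R{L\Delta}+L^{-\eta}\Big)^r
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(i)] $\Delta=\Delta(q):=L^{-1}|\sum_j\sigma_jq(y_{k_j})\xi_{k_j}|$ and $\Delta\gtrsim L^\eta(\tilde w\theta+\theta')$. Here $q$ is a real polynomial of degree at most $2$ with bounded coefficients, and $|q|\lesssim\theta$, $w|\nabla q|+w^2|\nabla^2q|\lesssim\theta'\le\theta$ on the supports of the packets of $F$.
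\item[(ii)] $\Delta=\Pi_k:=\prod_{j:k_j\ne k}|y_k-y_{k_j}|$, where $k$ is active and all these distances are $\gtrsim L^\eta w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\Theta e^{\ii\Phi}$ with $\Phi=\sum_j\sigma_j\xi_{k_j}\cdot x_j$, and put $z_j=(x_j-y_{k_j})/w$. Let $W$ be a real combination of the fields of $\cX$ with coefficients bounded in $C^r$. Suppose that the following hold on the support of $F$:
\begin{itemize}
\item the components of $W$ and their $z$-derivatives are $O(\theta)$;
\item $|W\Phi|\gtrsim L\Delta$, and the $z$-derivatives of $W\Phi$ are $O(L\Delta)$.
\end{itemize}
Integrate by parts $r$ times, using $e^{\ii\Phi}=(\ii W\Phi)^{-1}We^{\ii\Phi}$. A derivative that does not fall on $H$ costs $O(\theta/w)$, and $\|W^jH\|\lesssim\|H\|_j\le R^j$. Hence
$$
[F]_R\lesssim\Big(\frac{R+\theta/w}{L\Delta}\Big)^r=\Big(\frac R{L\Delta}+\frac{\tilde w\theta}\Delta\Big)^r .
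$$

For (i), take $W=(q\partial_i)^{(m)}$, where $i$ is the largest coordinate in modulus of the sum defining $\Delta$. Lemma \ref{lem:module} applies to $W$. Moreover $W\Phi$ differs from that coordinate by a function which is $O(L\theta')$ together with its $z$-derivatives.

For (ii), let $v_j$ be the unit vector along $y_k-y_{k_j}$, and define
$$
P(x)=\prod_{j:k_j\ne k}(x-x_j)\cdot v_j,\qquad W=\sum_{j\le m}P(x_j)\,\partial_{x_{j,1}} .
$$
Expanding $P$ in powers of $x$ and using Lemma \ref{lem:module} shows that $W$ has the required form. Its components with $k_j\ne k$ vanish identically. Its other nonzero components equal $\Pi_k(1+O(L^{-\eta}))$, with the same error bound on $z$-derivatives. Thus $\theta=\Pi_k$, and $W\Phi=\xi_{k,1}\Pi_k(e+O(L^{-\eta}))$, where $e\neq0$ is the charge of $k$.
\end{proof}

\subsubsection{Counting the resonant words}

Fix a small constant $c_3>0$. Let $4\le m\le m_0$ satisfy $b(m-1)<2$, which forces $b<2/3$. Write $t=t_m$, so that $Lt$ is a positive power of $L$.

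Consider a balanced odd word of length $m$ whose distinct centres are at least $c_3/D$ apart. Relabel its active indices $1,\dots,p$ as follows. The centres $y_1,y_2$ realize the diameter $\rho_1$ of the active centres. For $j\geq2$, $y_{j+1}$ is the active centre farthest from $\{y_1,\dots,y_j\}$, at distance $\rho_j$. Thus $\rho_1\ge\dots\ge\rho_{p-1}\ge c_3/D$. With $v_{ij}$ the unit vector along $y_j-y_i$, put
$$
q_1(x)=(x-y_1)\cdot v_{12},\qquad q_2(x)=\big((x-y_1)\cdot v_{13}\big)\big((x-y_2)\cdot v_{23}\big)\quad(p\ge3).
$$
We call the word \emph{resonant} if all the following conditions hold:
\begin{align}
\Pi_k&\le L^\eta t&&\text{for every active }k,\label{eq:R}\\
\Delta(1)&\le L^\eta(t+\tilde w),\label{eq:R0}\\
\Delta(q_1)&\le L^\eta(t+\tilde w\rho_1+w)&&\text{if no index is passive},\label{eq:R1}\\
\Delta(q_2)&\le L^\eta(t+\tilde w\rho_1^2+w\rho_1)&&\text{if no index is passive and }p\ge3.\label{eq:R2}
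\end{align}
If one of them fails, Lemma \ref{lem:osc} applies, with $(\theta,\theta')=(1,0)$, $(\rho_1,w)$ or $(\rho_1^2,w\rho_1)$ in the last three cases. It gives
\begin{equation}\label{eq:nonres}
[F]_R\lesssim L^{-\eta r}\le L^{-\nu}\qquad\text{for all }R\le Lt .
\end{equation}

\begin{lemma}\label{lem:count}
If $\eta$ is small enough, the expected number of sets that are the active set of some resonant word is $o(M_0)$.
\end{lemma}

\begin{proof}
We write $\preceq$ for an inequality up to a factor $O(L^{C\eta})$, with $C$ independent of $\eta$. Let $\epsilon_0=1/D+1/(Lt)$. It is bounded by a negative power of $L$ that does not depend on $\eta$. We have
\begin{equation}\label{eq:sizes}
t+\tilde w\preceq\epsilon_0Dt,\qquad t\le D^{-3/2},\qquad\tilde w\preceq D^{-1/2},\qquad w\le1/D .
\end{equation}
Put $a_j=D\rho_j\ge c_3$. Fix the pattern of the word, the ordering of its active indices and the dyadic sizes of the $a_j$. There are $O((\log L)^m)$ choices. The expected number of active sets whose centres have these sizes is $O(M_0(a_1\cdots a_{p-1})^d)$. Multiplying \eqref{eq:R} by $D^{m-1}=t^{-2}$ gives, for active $k$,
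\begin{equation}\label{eq:prod}
\prod_{j:k_j\ne k}D|y_k-y_{k_j}|\preceq1/t,
\end{equation}
and every factor is at least $c_3$. Given the centres, \eqref{eq:R0} has probability $\preceq(\epsilon_0Dt)^d$, by integration over $\xi_1$.

\emph{Words with a passive index.} This index occurs at least twice, so $p\le m-2$. Its centre is at distance at least $\rho_1/2$ from $y_1$ or from $y_2$. Applying \eqref{eq:prod} at that point gives $a_1^2\prod_ja_j\preceq1/t$. Also $\prod_ja_j\lesssim a_1^{m-3}$. Use the first bound if $a_1\ge D^{1/2}$ and the second otherwise. In both cases
$$
\prod_ja_j\preceq D^{(m-3)/2}=1/(Dt).
$$
This condition and \eqref{eq:R0} involve only the active indices. The expected number of such active sets is thus $\preceq M_0\epsilon_0^d$.

\emph{Words without a passive index.} We have $q_1(y_1)=q_2(y_1)=q_2(y_2)=0$, $q_1(y_2)=\rho_1$ and $q_2(y_3)\ge\rho_1\rho_2/2$. Integrate successively over $\xi_1,\xi_2,\xi_3$. Given the centres, \eqref{eq:R0}--\eqref{eq:R2} have joint probability $\preceq(\epsilon_0Dt\,\pi_1\pi_2)^d$, where
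$$
\pi_1=\frac{t+\tilde w\rho_1+w}{\rho_1},\qquad\pi_2=\frac{t+\tilde w\rho_1^2+w\rho_1}{\rho_1\rho_2},
$$
and $\pi_2$ is omitted if $p=2$. Put $x=a_1/D^{1/2}\lesssim D^{1/2}$. By \eqref{eq:sizes},
$$
a_1\pi_1\preceq1+x,\qquad a_2\pi_2\preceq x+1/x .
$$
If $p=2$, then $\epsilon_0Dt\,a_1\pi_1\preceq\epsilon_0D^{3/2}t\le\epsilon_0$. If $p\ge3$, then $y_3$ is at distance at least $\rho_1/2$ from $y_1$ or from $y_2$, and \eqref{eq:prod} gives $a_1^2\prod_{j\ge3}a_j\preceq1/t$. Since also $\prod_{j\ge3}a_j\lesssim a_1^{m-3}$, we get $Dt\prod_{j\ge3}a_j\preceq\min(x^{-2},x^{m-3})$. As $m\ge4$,
$$
\epsilon_0Dt\,\pi_1\pi_2\prod_{j\ge1}a_j\preceq\epsilon_0(1+x)(x+1/x)\min(x^{-2},x^{m-3})\lesssim\epsilon_0 .
$$
The expected number of active sets is again $\preceq M_0\epsilon_0^d$. This is $o(M_0)$ for small $\eta$.
\end{proof}

\subsubsection{Choice of the packets}

Let $\delta_{kl}=\max(|y_k-y_l|,|\xi_k-\xi_l|/L)$. Delete one index from each of the following sets:
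\begin{itemize}
\item each pair with $\delta_{kl}<c_3D^{-1/2}$;
\item if $b<2/3$, each pair with $|y_k-y_l|<c_3/D$;
\item the active set of each resonant word.
\end{itemize}
The expected number of deletions is at most $(Cc_3^d+o(1))M_0$, which is less than $M_0/8$ for $c_3$ small. So $M\ge M_0/2$ packets remain with probability at least $3/4$.

Any two of the remaining functions $u_k^\pm$ have disjoint supports, or frequencies that differ by $\gtrsim L^\eta/w$. Their inner product, and those of their derivatives, are therefore $O(L^{-N})$ for every $N$. This gives (a), by interpolation between integer orders. Property (b) follows from $w^{-d}=L^{d/2}$ if $b\ge2/3$, and from the disjointness of the supports if $b<2/3$.

Let $\tilde Q_m$ be the sum in \eqref{eq:words} over the remaining words, with $M_0$ in place of $M$. We show that $\E\tilde Q_m$ satisfies \eqref{eq:goal2}. By Lemma \ref{lem:smoothing}, the bound \eqref{eq:osc} with $1/L\le\Delta\lesssim1$ implies $\|K_mF\|\lesssim(L\Delta)^{-\nu}$.

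\emph{Unbalanced words.} Here $\Delta(1)\ge1/2$, so these words contribute $O(L^{-2\nu})$. This covers all odd $m$.

\emph{Balanced words with $m=2$.} These involve two indices $k\ne l$, and one of the two parts of Lemma \ref{lem:osc} applies with $\Delta=\delta_{kl}$. Since $\PP(\delta_{kl}\le x)\lesssim x^{2d}$ and $\nu>d$,
$$
\E\big[(L\delta_{kl})^{-2\nu}\mathbf 1_{\{\delta_{kl}\ge c_3t_2\}}\big]\lesssim(Lt_2)^{-2\nu}t_2^{2d}.
$$

\emph{Balanced words with $m\ge4$.} Lemma \ref{lem:average} and Minkowski's inequality give
$$
\E\Big(\sum_{R\ge Lt_m}R^{-\nu}[F]_R\Big)^2\lesssim(Lt_m)^{2d-2\nu}L^{-2d}=(Lt_m)^{-2\nu}t_m^{2d}.
$$
If $b(m-1)\ge2$, this is the whole sum of Lemma \ref{lem:smoothing}. Otherwise no remaining word is resonant, and \eqref{eq:nonres} bounds the sum over $R<Lt_m$ by $O(L^{-\nu})$.

By Markov's inequality, some realization has $M\ge M_0/2$ and satisfies \eqref{eq:goal2} for all $m\le m_0$. This completes the proof of Proposition \ref{prop:cube}. \qed

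\subsection{Lower bound on $H_s(A)$}

Take the cube of Proposition \ref{prop:cube}. By (a) with $d/2<s'<s$, we have $\|h\|_\infty\to0$ uniformly in $\varepsilon$. By (a) with $s'=s$, we have $\lambda_\varepsilon\in H_s(A)$ for $c_1$ small and $L$ large.

By (b), $\sup_x\E h(x)^2\lesssim L^{-2s+d/2}\le L^{-s}$. The inequalities of Jensen and Khintchine then give, for every $m$,
$$
\cV_m\le\E\|h\circ\varphi\|^{2m}\le\sup_x\E h(x)^{2m}\le m!\,(CL^{-s})^m .
$$
We use this for $m>m_0$, noting that $sm_0\ge2s+2\nu$, and we use (c) for $m\le m_0$. Lemma \ref{lem:info} yields
$$
\mathcal I\le M/20+CnL^{-2s-2\nu}.
$$
Choose $L=\lceil C'n^{1/(2s+2\nu+bd)}\rceil$ with $C'$ large, so that $\mathcal I\le M/10$.

Let $\hat\lambda$ be any estimator and let $\lambda_{\hat\varepsilon}$ be a nearest point of the cube. Let $\bar\pi$ be the expected fraction of coordinates in which $\hat\varepsilon$ and $\varepsilon$ differ. By Fano's inequality in each coordinate and concavity, the binary entropy of $\bar\pi$ is at least $\log2-1/10$. Hence $\bar\pi\gtrsim1$. By (a),
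$$
\sup_{\lambda\in H_s(A)}\E\|\hat\lambda-\lambda\|^2\ge\tfrac14\E\|\lambda_{\hat\varepsilon}-\lambda_\varepsilon\|^2\gtrsim\alpha^2M\bar\pi\gtrsim L^{-2s}\asymp r_n .
$$
This proves Theorem \ref{theo:lower}. \qed

\end{document}
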